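\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\Cb}{{\mathscr C}_b^\infty}
\newcommand{\Cc}{{\mathscr C}_{\mathrm c}^\infty}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
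\newcommand{\fb}{{\mathfrak b}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\dd\hspace*{-0.14em}\bar{}\hspace*{0.18em}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Totally characteristic problems in invariant Hilbert spaces]
{Hyperbolic problems with totally characteristic boundary in
coordinate-invariant Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{First-order hyperbolic systems, totally characteristic
boundary, transference, continuous asymptotics, variable discrete
asymptotics}

\subjclass[2010]{Primary: 35L04; Secondary: 35L80, 46E35}

\begin{abstract}
Consider a first-order $N\times N$ system
\[
 \p_tu+\cA(t,x,y,xD_x,D_y)u=f,\quad (t,x,y)\in(0,T)\times\R_+\times\R^d,
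\]
whose coefficients are smooth up to the totally characteristic
boundary $x=0$. Ruan and Witt proved that, given a smooth symmetrizer,
the Cauchy problem is well-posed in a scale of Sobolev spaces with
constant discrete asymptotics. We find the exact conditions, on the
system and on the Hilbert space, for such a result to hold. If a
non-zero Hilbert space of distributions is preserved by smooth
multipliers and by the flows of vector fields tangent to the boundary,
then the problem is well-posed in that space if and only if it is
well-posed in $L^2$. In any Hilbert space of distributions without
this invariance, well-posedness already fails for a scalar transport
equation.

We also decide the two extensions proposed by Ruan and Witt.
Continuous asymptotics are preserved without loss of regularity, and
they are governed by Cauchy problems in the lateral boundary. Variable
discrete asymptotics can be destroyed even by a symmetric $2\times2$
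system with constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The function spaces in which a hyperbolic boundary problem can be
solved depend strongly on the type of the boundary. In the
non-characteristic case, the theory of \textsc{Kreiss} \cite{Kre} works
in the standard Sobolev spaces. At a characteristic boundary, normal
regularity may be lost, see \textsc{Majda and Osher} \cite{MO} and
\textsc{Rauch} \cite{Rau}. A totally characteristic boundary carries no
boundary conditions and admits many more spaces. After earlier work of
\textsc{Sakamoto} \cite{Sak}, \textsc{Ruan and Witt} \cite{RW} showed
that smoothly symmetrizable systems are then well-posed in spaces
$H^{s,\delta}_{P,\theta}$ whose elements have expansions into terms
$x^{-p}\log^k\!x$, with $(p,k)$ in a prescribed discrete set $P$. They
expected similar results for continuous and for variable discrete
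asymptotics \cite[end of Section~1.1.2]{RW}.

In this paper, we determine the full range of their theorem among
Hilbert spaces. The only relevant property of the space is its
coordinate invariance, and the only relevant property of the system is
its well-posedness in $L^2$. Both conditions are necessary. We further
confirm the expectation for continuous asymptotics and refute it for
variable discrete asymptotics.

\subsection{Formulation of the problem and main results}

Let $d\geq0$, $n=1+d$, and $\Omega=\R_+\times\R^d$, with coordinates
$\varpi=(x,y)$. Fix a smooth non-decreasing function $\psi$ with
$\psi(x)=x$ for $x\leq1/2$ and $\psi(x)=1$ for $x\geq1$. Put
$Z_0=\psi(x)\p_x$ and $Z_k=\p_{y_k}$ for $1\leq k\leq d$. We consider
\begin{equation}\label{cp}
\left\{\enspace
\begin{aligned}
 \cL u=\p_tu+\cA(t)u&=f\quad\text{in }(0,T)\times\Omega,\\
 u\bigr|_{t=0}&=u_0,
\end{aligned}\right.
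 \qquad\quad \cA=\sum_{k=0}^dA_kZ_k+B,
\end{equation}
where $A_k,B\in\Cb([0,T]\times\overline\Omega;
\operatorname{Mat}_{N\times N}(\C))$. This is the class of coefficients
in \cite[Theorem~1.2]{RW}. \textit{No symmetrizer is assumed.}

By a Hilbert space of distributions we mean a Hilbert space $H$
continuously embedded in $\cD'(\Omega)$. Test functions need not be
dense in $H$. We write $H$ also for $H\otimes\C^N$.

\begin{defn}
Eq.~\eqref{cp} is \textit{well-posed in $H$} if, for all $u_0\in H$ and
$f\in L^1((0,T);H)$, it has exactly one solution $u\in\cC([0,T];H)$,
and
\begin{equation}\label{energy}
 \|u(t)\|_H\lesssim\|u_0\|_H+\int_0^t\|f(t')\|_H\,\dd t',
 \quad 0\leq t\leq T.
\end{equation}
\end{defn}

\subsubsection{The result for general Hilbert spaces}

Write $\Cb=\Cb(\overline\Omega)$. Let $\cV$ be the Fr\'echet space of
vector fields $\sum c_kZ_k$ with real $c_k\in\Cb$. These are the real
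$\Cb$ vector fields tangent to $\p\Omega$.

\begin{defn}
A Hilbert space of distributions $H$ is \textit{invariant\/} if $cu\in
H$ and $u\circ\kappa\in H$ whenever $u\in H$, $c\in\Cb$, and $\kappa$
is the time-one map of a vector field in $\cC^\infty([0,1];\cV)$.
\end{defn}

This definition involves no estimates. Our main result reads as
follows.

\begin{thm}\label{main}
Let $H\neq\{0\}$ be a Hilbert space of distributions on $\Omega$.
\begin{enumerate}[{\rm (a)}]
\item If $H$ is invariant, then \textup{Eq.~\eqref{cp}} is well-posed
in $H$ if and only if it is well-posed in $L^2(\Omega)$.
\item If $H$ is not invariant, then there are a scalar operator $\cL$
with real $A_0,\dots,A_d$ and a $u_0\in H$ such that
\textup{Eq.~\eqref{cp}} with $f=0$ has no solution in $\cC([0,T];H)$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $\cK^{s,\gamma}$ be the weighted Sobolev space that, for
$s\in\N_0$, is given by $\psi^{-\gamma}Z^\alpha u\in L^2(\Omega)$,
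$|\alpha|\leq s$ (see Section~\ref{notat} for real $s$). The spaces
$\cK^{s,\gamma}$, $H^s(\Omega)$, and $H^s_0(\Omega)$ are invariant. So
is the anisotropic space defined by $Z^\alpha\p_x^ju\in L^2(\Omega)$
for $|\alpha|+2j\leq m$. Invariance passes to sums, intersections, and
complex interpolation spaces.
\end{ex}

\begin{rem}
The Hilbert structure is essential. The Banach space $L^p(\Omega)$ has
the same invariance. But for $p\neq2$, a system with constant Hermitian
$A_k$ is well-posed in $L^p$ only if the $A_k$ commute. This is the
theorem of \textsc{Brenner} \cite{Bre}, read in the coordinates $q$ of
Section~\ref{notat}.
\end{rem}

\subsubsection{Constant discrete asymptotics}

Let $s,\delta\in\R$ and $\theta\geq0$. We use a cut-off function
$\varphi\in\Cc([0,1/2))$ with $\varphi=1$ on $[0,1/4]$, and set
\[
 \Lambda=(4-\Delta_y)^{1/2},\qquad
 F=\cK^{s,\delta}\cap\cK^{s-\theta,\delta+\theta},\qquad
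 Y=H^{s+\delta-1/2}(\R^d).
\]
Let $P\subset\{\Re p<1/2-\delta\}\times\N_0$ be an asymptotic type
\cite[Definition~3.1]{RW}. The space $H^{s,\delta}_{P,\theta}$ of
\cite[Definition~3.8]{RW} consists of the finite sums
\[
 u=u'+\sum_{\substack{(p,k)\in P\\ \Re p>1/2-\delta-\theta}}
 \frac{(-1)^k}{k!}\,x^{-p}\log^k\!x\;\varphi(x\Lambda)\gamma_{pk}u,
\]
where $u'\in F$ and $\Lambda^p(\log\Lambda)^k\gamma_{pk}u\in Y$. If an
exponent lies on the line $\Re p=1/2-\delta-\theta$, the space is
defined by interpolation in $\theta$. The conormal symbols of $\cA$ are
the differential operators
\[
 \fa_j(t,z)=\frac1{j!}\,\p_x^j\Bigl(-zA_0+\sum_{k=1}^dA_k\p_{y_k}
 +B\Bigr)\Bigr|_{x=0},\quad j\in\N_0,\ z\in\C,
\]
where $\p_x^j$ acts on the coefficients. The next statement is
\cite[Theorem~1.2]{RW} under a necessary and sufficient hypothesis.

\begin{cor}\label{cor}
For any $s,\delta,P,\theta$, \textup{Eq.~\eqref{cp}} is well-posed in
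$H^{s,\delta}_{P,\theta}$ if and only if it is well-posed in
$L^2(\Omega)$. In that case, let $\sigma\in\N_0$,
$\theta_0\geq\dots\geq\theta_\sigma\geq0$, $u_0\in
H^{s+\sigma,\delta}_{P,\theta_0}$, and $f\in\bigcap_{r=0}^\sigma
W^{r,1}((0,T);H^{s-r+\sigma,\delta}_{P,\theta_r})$. Then
\[
 u\in\bigcap_{r=0}^\sigma\cC^r([0,T];H^{s-r+\sigma,\delta}_{P,\theta_r}),
\]
and the traces with $\Re p>1/2-\delta-\theta_0$ are uniquely determined
by their initial values and the triangular system
\begin{equation}\label{traces}
 \p_t\gamma_{pk}u+\sum_{j,l\geq0}\frac1{l!}\,\p_z^l\fa_j(t,p+j)\,
 \gamma_{p+j,k+l}u=\gamma_{pk}f .
\end{equation}
Here the sum extends over those $j,l$ for which $(p+j,k+l)\in P$.
\end{cor}

\subsubsection{Continuous and variable discrete asymptotics}

In continuous asymptotics, finite sums over exponents are replaced with
analytic functionals, see \textsc{Rempel and Schulze} \cite{RS} and
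\textsc{Schulze} \cite{Sch}. Let $K\subset\{\Re p<1/2-\delta\}$ be
compact, and let $J$ be the least integer greater than $\theta$. We
denote by $H^{s,\delta}_{K,\theta}$ the space of all
\begin{equation}\label{cont}
 u=u'+\sum_{j=0}^{J-1}\frac1{2\pi\ii}\oint
 x^{j-p}\varphi(x\Lambda)v_j(p)\,\dd p,
\end{equation}
where $u'\in F$ and $p\mapsto\Lambda^{p-j}v_j(p)$ is holomorphic from
$\C\setminus K$ to $Y$. The contour surrounds $K$ in the half-plane
$\Re p<1/2-\delta$. We call the $v_j$ \textit{densities\/} of $u$. The
asymptotics is carried by $K-\N_0$, and this set is allowed to meet the
line $\Re p=1/2-\delta-\theta$.

We write $u\in\cC([0,T];H^{s,\delta}_{K,\theta})$ if \eqref{cont} holds
with $F$ and $Y$ replaced with $\cC([0,T];F)$ and $\cC([0,T];Y)$, and
likewise for $L^1$.

\begin{thm}\label{thmcont}
Let \textup{Eq.~\eqref{cp}} be well-posed in $L^2(\Omega)$. Let $u_0\in
H^{s,\delta}_{K,\theta}$ and $f\in
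L^1((0,T);H^{s,\delta}_{K,\theta})$ have densities $v_{0j}$ and $f_j$.
Then there is a unique solution
$u\in\cC([0,T];H^{s,\delta}_{K,\theta})$. Densities of $u$ are obtained
by solving, for $p\notin K$ and successively for $j=0,\dots,J-1$, the
uniquely solvable Cauchy problems
\begin{equation}\label{dens}
\left\{\enspace
\begin{aligned}
 &\p_tv_j+\fa_0(t,p-j)v_j=f_j-\sum_{i<j}\fa_{j-i}(t,p-i)v_i
 \quad\text{in }(0,T)\times\R^d,\\
 &v_j\bigr|_{t=0}=v_{0j}.
\end{aligned}\right.
\end{equation}
\end{thm}

In variable discrete asymptotics, the exponents depend on $y$, but
remain discrete for each $y$, see \textsc{Schulze and Volpato}
\cite{SV}. For a function that is smooth in $y$, this entails that its
Mellin transform in $x$ is, for each $y$, meromorphic in the weight
strip $1/2-\delta-\theta<\Re z<1/2-\delta$. The basic example is
$\varphi(x)\rho(y)x^{-p(y)}$.

\begin{prop}\label{variable}
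Let $d\geq1$ and $\theta>0$. There are $\rho\in\Cc(\R^d)$ and a real
affine function $p$, mapping $\operatorname{supp}\rho$ into the weight
strip, such that the solution to
\[
 \p_tu_1+\p_{y_1}u_1=0,\quad \p_tu_2=u_1,\qquad
 (u_1,u_2)\bigr|_{t=0}=\bigl(\varphi(x)\rho(y)x^{-p(y)},0\bigr)
\]
has no variable discrete asymptotics, of any type, for $0<t\leq1$. In
fact, for $y\in[2,3]^d$, the Mellin transform of $u_2(t,\cdot,y)$ has
logarithmic branch points in the weight strip.
\end{prop}

\subsection{Outline of the argument}

Theorem~\ref{main} does not follow by interpolation from the weighted
Sobolev spaces. Indeed, multiplication by $\psi^{\ii}$ is bounded on
every $\cK^{s,\gamma}$, but it changes asymptotic types. Instead, we
show that every invariant space is a quotient of a vector-valued $L^2$
space. More precisely, we construct a Hilbert space $E$ and a
surjection
\[
 R\colon L^2(\Omega,\psi^{-1}\dd x\,\dd y;E)\longrightarrow H
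\]
such that $\cA R-R\cA$ is bounded \textit{for all operators $\cA$ as in
\eqref{cp}}. The problem in $H$ then lifts to a bounded perturbation of
the problem in $L^2$.

To construct $R$, we cut the part of $u$ at frequency $1/h$ into pieces
of size $h$ in $(x,y)$, on which the coefficients can be frozen. This
requires that multiplication by $\ee^{\ii\zeta\cdot\varpi}$ be bounded
at frequency $1/h$, uniformly for $|\zeta|\leq1/(4h)$. We obtain this
bound by averaging the inner product of $H$ over projective
transformations that preserve the boundary. Their Lie algebra is
finite-dimensional, and it contains a frame of $\cV$ together with its
products with all coordinate functions. After averaging, the coordinate
functions are therefore selfadjoint up to an error of order $-1$.

The same bound shows that $H$ is microlocally given by a slowly varying
weight, uniformly in the region $x\geq h$. Dividing by this weight
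transfers the energy inequality from $H$ back to $L^2$.

\subsection{Comparison with other results and open problems}

The smooth symmetrizer assumed in \cite{RW} yields well-posedness in
$L^2$ \cite[Proposition~4.4]{RW}, but it is not necessary for it.
\textsc{M\'etivier} \cite{Met} showed that a Lipschitz symmetrizer
suffices, and gave systems that have a Lipschitz symmetrizer but no
$\cC^1$ symmetrizer. In proving Theorem~\ref{thmcont}, we follow the
scheme of \cite[Section~4.2]{RW}, which solves the problems in the
boundary first and then corrects by a flat term. That integration in
$y$ can smear out variable exponents is pointed out in the introduction
of \cite{SV}. Proposition~\ref{variable} shows that hyperbolic
evolution does so.

The passage from $u$ to its orbit under translations is the
transference method of \textsc{Coifman and Weiss} \cite{CW}.
\textsc{Haase} \cite{Haa} proved that the generator of a single group
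on a Hilbert space is, after a change of the inner product,
skew-adjoint up to a bounded operator. Our averaging is a local version
of this for a Lie algebra. In the absence of a boundary, related
rigidity results for Hilbert spaces are due to \textsc{Mikhailets and
Murach} \cite{MM} and to \textsc{Toft, Gumber, Manna, and Ratnakumar}
\cite{TGMR}.

We treat linear differential systems on the half-space, which is the
setting of \cite[Theorem~1.2]{RW}. We leave open whether
Theorem~\ref{main} extends to domains with corners, where there are too
few projective transformations for our argument.

\subsection{Notation}\label{notat}

\begin{itemize}
\item $|c|_m$ is the norm of $c$ in $\cC^m_b(\overline\Omega)$, taken in
the coordinates $\varpi$. The covariable of $\varpi$ is
$\zeta=(\xi,\eta)$, and $e_\zeta=\ee^{\ii\zeta\cdot\varpi}$.

\item The coordinates $q=(r,y)$, where $\dd r=\dd x/\psi(x)$ and
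$r=\log x$ for $x\leq1/2$, identify $\Omega$ with $\R^n$ and $Z_k$ with
$\p_{q_k}$. The covariable of $q$ is $\omega=(\tau,\eta)$, and
$D=-\ii\p_q$.

\item $L^2_q$ and $H^s_q$ are the usual spaces on $\R^n_q$. We set
$\cK^{s,\gamma}=\psi^{\gamma-1/2}H^s_q$ and
$X_m=\ee^{m\jb q}H^{-m}_q$.

\item $\Phi_a$ is the map $q\mapsto q+a$, and $T_au=u\circ\Phi_a$. For
$c\in\Cb$, the function $c^a=c\circ\Phi_a\in\Cb$ depends smoothly on
$a\in\R^n$. For $W\in\cV$, $\ee^{tW}$ is the pull-back by the flow
$\exp(tW)$.

\item A hat denotes the Fourier transform, $\db\omega=(2\pi)^{-n}
\dd\omega$, and $\tilde v(z)=\int_0^\infty x^{z-1}v(x)\,\dd x$ is the
Mellin transform.

\item Always $0<h\leq1$, and sums over $h$ run through
$1,1/2,1/4,\dots$ Implicit constants do not depend on $h$. The letter
$m$ stands for a sufficiently large integer depending only on $H$.

\item $\vartheta_h(\omega)=\bigl((h\jb\omega)^{-1}
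+(h\jb\omega)^2\bigr)^{-1}$. This weight satisfies
\begin{equation}\label{theta}
 \vartheta_h(\omega+\omega')\lesssim\jb{\omega'}^2\vartheta_h(\omega),
 \qquad\sum_h(1+h\jb\omega)^2\vartheta_h(\omega)^2\lesssim1.
\end{equation}
\end{itemize}

\section{Invariant Hilbert spaces}

We first deal with the elementary part of the main theorem.

\begin{proof}[Proof of Theorem~\textup{\ref{main}(b)}]
Suppose that all the scalar problems in question are solvable in
$\cC([0,T];H)$. Their distributional solutions are unique and given by
the method of characteristics. For $\cL=\p_t+V(t)$, with flow
$\kappa_t$, we get $u_0\circ\kappa_T^{-1}=u(T)\in H$. After reversing
and rescaling time, every time-one map is of the form $\kappa_T^{-1}$.
For $\cL=\p_t+B$ with $B\in\Cb$, we get $\ee^{-TB}u_0\in H$. Every
$c\in\Cb$ equals $\ee^{-TB}-M$ for a large constant $M$ and some
$B\in\Cb$. Hence $H$ is invariant.
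\end{proof}

From now on, $H\neq\{0\}$ is invariant, with norm $\|\;\|$ and inner
product $\langle\;,\,\rangle$. Countably many test functions separate
the points of $H$, so $H$ is separable. By weak compactness, a bounded
sequence in $H$ that converges in $\cD'(\Omega)$ converges weakly in
$H$ to the same limit.

\begin{lem}\label{basic}
\begin{enumerate}[{\rm (i)}]
\item $\|cu\|\lesssim|c|_m\|u\|$ for $c\in\Cb$, $u\in H$.
\item The operators $\ee^W$ are uniformly bounded on $H$ for $W$ in a
neighborhood of $0$ in $\cV$. Each group $\ee^{tW}$ is strongly
continuous on $H$, and $\|T_a\|\leq C\ee^{C|a|}$.
\item $\Cc(\Omega)\subset H\subset X_m$ with continuous embeddings.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the closed graph theorem, the product $\Cb\times H\to H$ is
separately continuous. It is therefore continuous.

(ii) For $V\in\cC^\infty([0,1];\cV)$ with flow $\kappa_t^V$, the
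pull-back by $\kappa_1^V$ is bounded on $H$ by the closed graph
theorem. Since $V\mapsto u\circ\kappa_1^V$ is continuous into $\cD'$,
the norm of this pull-back is lower semicontinuous in $V$. By Baire's
theorem, it is bounded in a neighborhood of some $V^0$. Write
$\kappa_t=\kappa_t^{V^0}$. Then $\kappa_t\circ\exp(tW)$ is the flow of
$V^0(t)+(\kappa_t)_*W$, and this vector field depends continuously on
$W\in\cV$. Thus $\ee^W\kappa_1^*$ is uniformly bounded for $W$ near
$0$. As $\kappa_1^*$ is invertible on $H$, the first claim follows. The
groups $\ee^{tW}$ are now locally bounded, hence weakly continuous,
hence strongly continuous. The bound on $T_a$ follows from the group
law.

(iii) For fixed $\rho\in\Cc(\R^n_q)$, uniform boundedness gives
$\|\rho u\|_{H^{-m}_q}\lesssim\|u\|$. Applying this to $T_\nu u$,
$\nu\in\Z^n$, and enlarging $m$, we get $H\subset X_m$. For $u\neq0$, a
suitable mollification $\int\rho(a)T_au\,\dd a\in H$ is smooth and has
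no zeros on some ball. Multiplications and translations then produce
every test function, and (i) gives the continuity.
\end{proof}

\section{Transference}

The aim of this section is to construct the operator $R$, see
Proposition~\ref{propR}.

\subsection{Frequency localization}

Since $T_a$ may grow exponentially, we only use convolutions with
compactly supported kernels. Fix a real even $\beta\in\Cc(\{|a|<1\})$
with $\beta(0)=1$ and $\hat\beta\geq0$. For $u\in H$, set
\[
 \Box_\omega u=\int\beta(a)\ee^{-\ii a\cdot\omega}T_au\,\dd a,\qquad
 \|u\|_s^2=\int\jb\omega^{2s}\|\Box_\omega u\|^2\,\db\omega .
\]
Let $H_1=\{u\in H\mid Z_0u,\dots,Z_du\in H\}$.

\begin{lem}\label{scale}
\begin{enumerate}[{\rm (i)}]
\item $\|u\|_s\sim\sum_{|\alpha|\leq s}\|Z^\alpha u\|$ for $s=0,1,2$.
\item $\|cu\|_s\lesssim|c|_m\|u\|_s$ and
$\|T_au\|_s\lesssim\ee^{C|a|}\|u\|_s$ for $s=-1,0,1,2$.
\item Each $u\in H$ can be written as $u'+\sum Z_ku_k$, where $u_k\in
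H_1$ and $\|u'\|+\sum\|u_k\|\lesssim\|u\|_{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Plancherel's theorem for $H$-valued functions, $\|u\|_s$ is the norm
of $U(a)=\beta(a)T_au$ in $H^s(\R^n;H)$. Leibniz' rule and induction on
$s$ give (i), because $\|T_aw\|\sim\|w\|$ for $|a|\leq1$. Replacing $u$
with $cu$ multiplies $U$ by the smooth operator function $a\mapsto
c^a$, and $T_a$ commutes with $\Box_\omega$. This gives (ii).

For $w\in H^1(\R^n;H)$, integration by parts yields
\begin{equation}\label{ibp}
 Z_k\int\beta\,T_{-a}w(a)\,\dd a=\int\beta\,T_{-a}\p_kw(a)\,\dd a
 +\int(\p_k\beta)\,T_{-a}w(a)\,\dd a.
\end{equation}
Write $U=U'+\sum\p_kU_k$ with $U'=(1-\Delta)^{-1}U$ and $U_k=-\p_kU'$.
Insert this into $u=\|\beta\|_{L^2}^{-2}\int\beta\,T_{-a}U(a)\,\dd a$
and use \eqref{ibp} with $w=U_k$. This proves (iii).
\end{proof}

Concentration at frequency $1/h$ is measured by
\[
 \|u\|_{(h)}=\Bigl(\int\vartheta_h^{-2}\|\Box_\omega u\|^2\,
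 \db\omega\Bigr)^{1/2}\sim h^{-1}\|u\|_{-1}+h^2\|u\|_2 .
\]
Lemma~\ref{scale}(ii) holds for this norm as well. By \eqref{theta} and
the Cauchy--Schwarz inequality at each $\omega$,
\begin{equation}\label{LP1}
 \Bigl\|\sum_hu_h\Bigr\|^2+\Bigl\|\sum_hh\,u_h\Bigr\|_1^2
 \lesssim\sum_h\|u_h\|_{(h)}^2 .
\end{equation}

For $\chi\in\Cc(\R^n)$, put
\[
 \chi_h=\int\chi(h\omega)\Box_\omega\,\db\omega=\sigma_h(D),\qquad
 \sigma_h=(2\pi)^{-n}\chi(h\,\cdot)*\hat\beta .
\]
The convolution kernel of $\chi_h$ is smooth, supported in the unit
ball, and bounded in $L^1$. Hence $\|\chi_hu\|\lesssim\|u\|$. If
$0\notin\operatorname{supp}\chi$, then
\begin{equation}\label{LP2}
 \sum_h\|\chi_hu\|^2\lesssim\|u\|^2 .
\end{equation}
Indeed, $T_a\chi_hu=(\sigma_h(D_a)U)(a)$ for $|a|\leq1$, where now
$U(a)=1_{\{|a|\leq2\}}T_au$. Since $\sum_h|\sigma_h|\lesssim1$,
Plancherel's theorem gives \eqref{LP2}.

\begin{lem}\label{tails}
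Let $\chi\in\Cc(\R^n)$, $h|\zeta|\leq1/4$, and
$\operatorname{dist}(h\omega,\operatorname{supp}\chi)\geq1/2$. Then, for
every $M$,
\[
 \|\Box_\omega e_\zeta\chi_hu\|_1\leq C_M(h^{-1}+|\omega|)^{-M}\|u\| .
\]
\end{lem}

\begin{proof}
Let $h\omega'\in\operatorname{supp}\chi$ and
$\lambda=|\omega-\omega'|$. Then $\lambda\geq2|\zeta|$ and
$\lambda\gtrsim h^{-1}+|\omega|$. We have $\Box_\omega
e_\zeta\Box_{\omega'}=\int_{|b|\leq2}\sk(\varpi,b)\ee^{-\ii
b\cdot\omega'}T_b\,\dd b$ with
\[
 \sk(\varpi,b)=\int\beta(a)\beta(b-a)\,
 \ee^{\ii a\cdot(\omega'-\omega)+\ii\zeta\cdot\Phi_a(\varpi)}\,\dd a .
\]
As $0\leq\psi\leq1$, the gradient of the phase in $a$ has length at
least $\lambda/2$. All derivatives of the phase in $(a,\varpi)$ are
$O(\lambda)$. Integration by parts gives
$|\sk(\cdot,b)|_m=O(\lambda^{-\infty})$. By Lemma~\ref{basic}, the norm
of $\Box_\omega e_\zeta\Box_{\omega'}$ on $H$ is $O(\lambda^{-\infty})$.
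The same holds after applying $Z_k$, which replaces $\beta(a)$ with
$\ii\omega_k\beta(a)-\p_k\beta(a)$. It remains to integrate in
$\omega'$.
\end{proof}

\subsection{Averaging over projective transformations}

The next proposition is the only place where flows other than
$\Phi_a$ are used.

\begin{prop}\label{proj}
Let $u\in H_1$, $\zeta\in\R^n$, and $u_t=e_{t\zeta}u$. Then, with a
constant independent of $\zeta$ and $t\geq0$,
\[
 \|u_t\|^2\lesssim\|u\|^2+|\zeta|\int_0^t\|u_{t'}\|\,\|u_{t'}\|_{-1}\,\dd t'.
\]
\end{prop}

\begin{proof}
\textit{Step 1. Localization.} Choose a real $\rho\in\Cc((-1,1)^n)$
such that the functions $\rho_\nu=\rho(\varpi-\nu)$,
$\nu\in\N_0\times\Z^d$, satisfy $\sum\rho_\nu^2=1$ on $\Omega$. The
finite sums $\rho_\pm=\sum\pm\rho_\nu$ form a bounded subset of $\Cb$.
The mean of $\|\rho_\pm u\|_s^2$ over all signs is $\sum\|\rho_\nu
u\|_s^2$, and the mean of $\rho_\pm(\rho_\pm u)$ is $\sum\rho_\nu^2u$.
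Therefore
\begin{equation}\label{loc}
 \sum_\nu\|\rho_\nu u\|^2\sim\|u\|^2,\qquad
 \sum_\nu\|\rho_\nu u\|_{-1}^2\lesssim\|u\|_{-1}^2 .
\end{equation}
Fix $\nu$. All constants below are independent of it. Let
$Q=\{\varpi\in\overline\Omega\mid|\varpi-\nu|_\infty\leq2\}$, and
introduce the affine coordinates
\[
 \ell_0=x-\max(\nu_0-4,0),\qquad \ell_k=y_k-\nu_k\quad(1\leq k\leq d).
\]
Near $Q$, the functions $\ell_k$ and $(\ell_0/\psi)^{\pm1}$ are bounded
together with all their derivatives. Hence
\[
 V_0=\sum_{k=0}^d\ell_k\p_{\ell_k},\qquad V_k=\p_{\ell_k}\quad(1\leq k\leq d)
\]
is a frame of $\cV$ there.

\textit{Step 2. A new inner product.} Let $G$ be the Lie group of
projective transformations in the coordinates $\ell$ that preserve the
hyperplane $\ell_0=0$. Its Lie algebra $\mathfrak g$ contains $V_k$ and
$\ell_lV_k$ for all $0\leq k,l\leq d$. Let $\kappa=\exp W$ with
$W\in\mathfrak g$ small, and let $v\in H$ be supported in $Q$. Then
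$v\circ\kappa=\ee^{W'}v$, where $W'\in\cV$ is obtained by cutting off
$W$ outside a neighborhood of $Q$. By Lemma~\ref{basic}(ii), there is a
neighborhood $G_0$ of the identity on which
$\|v\circ\kappa\|\sim\|v\|$.

Take a probability density $\phi\in\Cc(G_0)$ with respect to left Haar
measure. For $v,w\in H$ supported in $Q$, set
\[
 (v,w)=\int_G\phi(\kappa)\langle v\circ\kappa,w\circ\kappa\rangle\,\dd\kappa .
\]
Then $(v,v)\sim\|v\|^2$. For $W\in\mathfrak g$ and small $t$, left
invariance gives
\[
 \int_G\phi(\kappa)\bigl\langle(\ee^{tW}v)\circ\kappa,
 (\ee^{tW}w)\circ\kappa\bigr\rangle\,\dd\kappa
 =\int_G\phi(\exp(-tW)\kappa)\langle v\circ\kappa,
 w\circ\kappa\rangle\,\dd\kappa .
\]
If $v,w\in H_1$, we can differentiate at $t=0$. We find that
$(Wv,w)\equiv-(v,Ww)$, where $\equiv$ means equality up to
$O(\|v\|\|w\|)$. Using this with $W=\ell_lV_k$ and then with $W=V_k$,
we get
\begin{equation}\label{sa}
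 (\ell_lV_kv,w)\equiv-(v,\ell_lV_kw)\equiv-(v,V_k(\ell_lw))
 \equiv(V_kv,\ell_lw).
\end{equation}

\textit{Step 3. Conclusion.} Let $w\in H_1$ be supported in
$\operatorname{supp}\rho_\nu$. Apply Lemma~\ref{scale}(iii), multiply
by a cut-off function, and change the frame. This gives $w=v'+\sum
V_kv_k$, where $v'\in H$ and $v_k\in H_1$ are supported in $Q$ and have
norm $O(\|w\|_{-1})$ in $H$. By \eqref{sa},
\[
 |(\ell_lw,w)-(w,\ell_lw)|\lesssim\|w\|\,\|w\|_{-1}.
\]
For $w_t=\rho_\nu\ee^{\ii t\zeta\cdot\ell}u$, it follows that
$|\frac{\dd}{\dd t}(w_t,w_t)|\lesssim|\zeta|\,\|w_t\|\,\|w_t\|_{-1}$.
Now $w_t$ equals $\rho_\nu u_t$ up to a constant factor of modulus one.
Integrate in $t$, sum over $\nu$, and use \eqref{loc}.
\end{proof}

\begin{prop}\label{key}
Let $\chi\in\Cc(\{|\omega|>1\})$. For $h|\zeta|\leq1/4$ and $u\in H$,
\[
 \|e_\zeta\chi_hu\|_{(h)}\lesssim\|\chi_hu\|+h\|u\|\lesssim\|u\| .
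\]
\end{prop}

\begin{proof}
Let $u_t=e_{t\zeta}\chi_hu$ for $0\leq t\leq1$. Where
$\operatorname{dist}(h\omega,\operatorname{supp}\chi)<1/2$, we have
$\vartheta_h\sim1$. Elsewhere Lemma~\ref{tails} applies. Thus
\[
 h^{-1}\|u_t\|_{-1}\lesssim\|u_t\|_{(h)}\lesssim\|u_t\|+h\|u\|.
\]
Proposition~\ref{proj} and Gronwall's lemma now give
$\|u_t\|\lesssim\|\chi_hu\|+h\|u\|$.
\end{proof}

Near the boundary, dilations remove the restriction on $\xi$.

\begin{lem}\label{layer}
Let $\chi\in\Cc(\{|\omega|>1\})$. There is a continuous seminorm
$\|\;\|_{\cS}$ on $\cS(\R;\Cb(\R^d))$ such that, for $h\leq\ve\leq1$
and $h|\eta|\leq1/8$,
\[
 \|G(x/\ve,y)\ee^{\ii\eta\cdot y}\chi_hu\|_{(h)}\leq\|G\|_{\cS}\|u\| .
\]
\end{lem}

\begin{proof}
Let $\lambda\geq1$ and $a=(\log\lambda,0)$. Since $\varphi$ is supported
in $[0,1/2)$,
\[
 \varphi(\lambda x)e_{(\lambda\xi,\eta)}\chi_h
 =T_a\,\varphi\,e_{(\xi,\eta)}\chi_hT_{-a}.
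\]
By Proposition~\ref{key} and Lemma~\ref{scale}(ii), we obtain
\begin{equation}\label{dil}
 \|\varphi(\lambda x)e_{(\xi/\ve,\eta)}\chi_hu\|_{(h)}
 \lesssim\lambda^C\|u\|\quad\text{for }|\xi|\leq\lambda/8 .
\end{equation}
Decompose $G=\sum_{\lambda=1,2,4,\dots}G_\lambda$ dyadically, so that
the Fourier transform of $G_\lambda$ in the first variable is supported
in $|\xi|\leq\lambda/8$ and $G_\lambda=O(\lambda^{-\infty})$ in
$\cS(\R;\Cb(\R^d))$. By Fourier inversion and \eqref{dil}, the
multiplier $\varphi(\lambda x)G_\lambda(x/\ve,y)$ contributes
$O(\lambda^{-\infty})\|u\|$.

On the support of $1-\varphi(\lambda x)$ we have $x\geq1/(4\lambda)$.
Moreover, $x^k\p_x^k\p_y^\alpha[G_\lambda(x/\ve,y)]$ is
$O(\lambda^{-\infty})$ uniformly in $\ve$. Hence $(1-\varphi(\lambda
x))G_\lambda(x/\ve,y)$ is $O(\lambda^{-\infty})$ in $\Cb$, and
Proposition~\ref{key} gives the same bound for this part. Summing over
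$\lambda$ requires only finitely many seminorms of $G$.
\end{proof}

\subsection{Freezing the coefficients}

Fix $\chi\in\Cc(\{|\omega|>1\})$ with $\chi=1$ for
$2\leq|\omega|\leq32$. Fix also a real function
$g(z)=g_0(z_0)g_1(z_1,\dots,z_d)$ in $\cS(\R^n)$ with $\int g^2=1$ and
$\operatorname{supp}\hat g\subset\{|\zeta|\leq1/8\}$. Put
$g_h(z)=h^{-n/2}g(z/h)$. For $v\in E_0=L^2(\R^n;H)$, define
\[
 S_hv=\int g_h(\varpi-\varpi')\,\chi_hv(\varpi')\,\dd\varpi' .
\]
Here $\varpi'=(x',y')\in\R^n$ is a parameter, and $g_h(\varpi-\varpi')$
acts on $H$ as a multiplier. Such integrals are first taken for
compactly supported $v$ and then extended by continuity. For $c\in\Cb$,
we write $c^+(\varpi')=c(|x'|,y')$.

\begin{lem}\label{freeze}
\begin{enumerate}[{\rm (i)}]
\item $\|S_hv\|_{(h)}\lesssim\|v\|_{E_0}$.
\item $\|cS_hv-S_h(c^+v)\|_{(h)}\lesssim h|c|_m\|v\|_{E_0}$.
\item Let $\chi'\in\Cc(\{3<|\omega|<31\})$ and
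$(I_hu)(\varpi')=g_h(\varpi-\varpi')\chi'_hu$. Then, for $b\in
L^\infty(\R^n)$,
\begin{gather*}
 \|I_hu\|_{E_0}\lesssim\|\chi'_hu\|+h\|u\|,\\
 \|S_h(b\,I_hu)-(g_h^2*b)\chi'_hu\|_1\lesssim h\|b\|_{L^\infty}\|u\| .
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
For $\sk(\varpi,z)\in\cS(\R^n_z;\Cb)$, Fourier transformation in $z$
gives
\begin{equation}\label{four}
 \int\sk(\varpi,\varpi-\varpi')\chi_hv(\varpi')\,\dd\varpi'
 =\int\hat\sk(\varpi,\zeta)\,e_\zeta\chi_h\hat v(\zeta)\,\db\zeta .
\end{equation}
For $\sk=g_h(z)$ we have $\hat\sk=h^{n/2}\hat g(h\zeta)$. So (i) follows
from Proposition~\ref{key}, the Cauchy--Schwarz inequality, and
Plancherel's theorem. The same argument applies to $z^\alpha g$ in
place of $g$.

(ii) Extend $c$ to an element of $\Cb(\R^n)$ by a continuous linear
extension operator. Then $cS_hv-S_h(cv)$ has the form \eqref{four} with
\begin{align*}
 \sk&=\bigl(c(\varpi)-c(\varpi-z)\bigr)g_h(z)\\
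 &=-\sum_{0<|\alpha|<M}\frac{(-h)^{|\alpha|}}{\alpha!}\,
 \p^\alpha c(\varpi)\,(z^\alpha g)_h(z)+h^{M-n/2}\sk'(\varpi,z/h),
\end{align*}
where $\sk'$ is bounded in $\cS(\R^n;\Cb)$ uniformly in $h$. By (i),
the sum contributes $O(h)\|v\|_{E_0}$. For the remainder, use the crude
bound $\|e_\zeta\chi_hw\|_{(h)}\lesssim\jb\zeta^m\|w\|$ in
\eqref{four}. It gives $O(h^{M-m})\|v\|_{E_0}$, and we take $M=m+1$.

It remains to estimate $S_hw$ for $w=(c-c^+)v$. The function $w$
vanishes for $x'>0$, and $\|w(\varpi')\|\lesssim|x'|\,\|v(\varpi')\|$.
For fixed $x'<0$, we have $g_0((x-x')/h)=G(x/h)$ on $x\geq0$, with a
function $G$ that is $O(\jb{x'/h}^{-\infty})$ in $\cS(\R)$. Use
\eqref{four} in the variables $y'$ only, and apply Lemma~\ref{layer}
with $\ve=h$. This gives
\[
 \|S_hw\|_{(h)}\lesssim\int_{-\infty}^0h^{-1/2}\jb{x'/h}^{-3}|x'|\,
 \|v(x',\cdot)\|_{L^2(\R^d;H)}\,\dd x'\lesssim h\|v\|_{E_0}.
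\]
All these bounds involve only finitely many derivatives of $c$.

(iii) We have
\[
 (I_hu)(\varpi')=\int\ee^{-\ii\zeta\cdot\varpi'}h^{n/2}\hat g(h\zeta)\,
 e_\zeta\chi_h'u\,\db\zeta .
\]
Plancherel's theorem and Proposition~\ref{key} give the first estimate.
Since $\beta(0)=1$, Fourier inversion shows that
\[
 (1-\chi_h)e_\zeta\chi_h'u
 =\int(1-\chi(h\omega))\Box_\omega e_\zeta\chi_h'u\,\db\omega .
\]
By Lemma~\ref{tails}, this is $O(h^\infty)\|u\|$ in $H_1$ for
$h|\zeta|\leq1/8$. Hence $(1-\chi_h)I_hu$ is $O(h^\infty)\|u\|$ in
$L^2(\R^n;H_1)$. By \eqref{four} without the factor $\chi_h$, the map
$w\mapsto\int g_h(\varpi-\varpi')w(\varpi')\,\dd\varpi'$ has norm
$O(h^{-m})$ from $L^2(\R^n;H_1)$ to $H_1$. It sends $b\,\chi_hI_hu$ to
$S_h(b\,I_hu)$ and $b\,I_hu$ to $(g_h^2*b)\chi_h'u$. The second estimate
follows.
\end{proof}

\subsection{The transference operator}

\begin{prop}\label{propR}
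There are a separable Hilbert space $E$ and a bounded surjection
$R\colon L^2_q(E)\to H$ such that, for $v\in H^1_q(E)$ and $c\in\Cb$,
\[
 \|(Z_kR-RZ_k)v\|\lesssim\|v\|_{L^2_q(E)},\qquad
 \|(cR-Rc)v\|_1\lesssim|c|_m\|v\|_{L^2_q(E)} .
\]
\end{prop}

\begin{proof}
Let $E=\bigl(\bigoplus_hE_0\bigr)\oplus H_1$. An element $v\in
L^2_q(E)$ has components $v_h(q,\varpi')\in H$ and $v_*(q)\in H_1$. For
$x'\neq0$, let $q^+(\varpi')$ be the $q$-coordinate of the point
$(|x'|,y')$, and put
\[
 v_h^a(\varpi')=v_h\bigl(q^+(\varpi')+a,\varpi'\bigr).
\]
This substitution is unitary from $L^2_q(E_0)$ onto $L^2(\R^n_a;E_0)$.
It turns $Z_k$ into $\p_{a_k}$, and multiplication by $c$ into
multiplication by $(c^a)^+$. Define
\[
 Rv=\int\beta(a)\,T_{-a}\sum_hS_hv_h^a\,\dd a+\int\beta(q)v_*(q)\,\dd q .
\]
The second term is a bounded map onto $H_1$. After an integration by
parts, its composition with $Z_k$ on the right is bounded as well. So it
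satisfies both commutator estimates.

The first term is bounded by \eqref{LP1} and Lemma~\ref{freeze}(i). By
\eqref{ibp}, its commutator with $Z_k$ is the same expression with
$\p_k\beta$ in place of $\beta$. Its commutator with $c$ is
\[
 \int\beta(a)\,T_{-a}\sum_h\bigl(c^aS_h-S_h(c^a)^+\bigr)v_h^a\,\dd a .
\]
This is bounded in $H_1$ by \eqref{LP1} and Lemma~\ref{freeze}(ii).

To prove surjectivity, take $\chi^0\in\Cc(\{|\omega|<8\})$ equal to $1$
for $|\omega|\leq4$, and let $\chi'=\chi^0(\cdot/2)-\chi^0$. For $u\in
H$, the sum $\sum_h\chi_h'u$ telescopes to $u-\chi_1^0u$, and
$\chi_1^0u\in H_1$. Choose
\[
 v_h^a=\|\beta\|_{L^2}^{-2}\,\beta(a)\,I_hT_au,\qquad v_*=0 .
\]
By \eqref{LP2} and Lemma~\ref{freeze}(iii), $v\in L^2_q(E)$. The same
lemma with $b=1$ shows that $S_hI_hT_au-T_a\chi_h'u$ is $O(h)\|u\|$ in
$H_1$ for $|a|\leq1$. Thus $Rv-u\in H_1$. Since $H_1$ lies in the range
of $R$, so does $u$.
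\end{proof}

\section{Proof of the main results}

Conjugation by $\psi^{1/2}$ changes only the coefficient $B$. By
Lemma~\ref{pert}, well-posedness in $L^2(\Omega)$ is therefore
equivalent to well-posedness in $L^2_q$.

\subsection{Well-posedness in invariant spaces}

\begin{prop}\label{suff}
If \textup{Eq.~\eqref{cp}} is well-posed in $L^2_q$, then it is
well-posed in $H$.
\end{prop}

\begin{proof}
\textsl{Uniqueness.} By Lemmas~\ref{basic}(iii) and~\ref{reg}, a
solution in $\cC([0,T];H)$ with zero data belongs to
$\cC([0,T];L^2_q)$. Hence it vanishes.

\textsl{Existence.} Write $\cA=\sum Z_kA_k+B'$. By
Proposition~\ref{propR},
\[
 \mathcal C(t)=\cA R-R\cA
 =\sum_k\bigl(Z_k[A_k,R]+[Z_k,R]A_k\bigr)+[B',R]
\]
extends to a norm continuous family of bounded operators $L^2_q(E)\to
H$. The formula $RZ_k=Z_kR-[Z_k,R]$ extends $R$ continuously to a map
$H^{-1}_q(E)\to\cD'(\Omega)$. By density, $\cA R=R\cA+\mathcal C$ then
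holds on all of $L^2_q(E)$.

Let $R'$ be a bounded right inverse of $R$. By Lemma~\ref{pert}, the
problem
\[
 \p_tv+\cA(t)v+R'\mathcal C(t)v=R'f,\qquad v\bigr|_{t=0}=R'u_0
\]
has a solution $v\in\cC([0,T];L^2_q(E))$ that satisfies the energy
inequality. Applying $R$ shows that $u=Rv$ solves Eq.~\eqref{cp} and
satisfies \eqref{energy}.
\end{proof}

\subsection{Necessity of well-posedness in $L^2$}

Let $q_*=(r_*,y_*)$ be a point with $x$-coordinate $x_*$, and put
$\ve=\psi(x_*)$. Write $\sB_\varrho=\{|q-q_*|<\varrho\}$. On this ball,
$x\sim x_*$ and $\psi\sim\ve$. In this subsection, Fourier transforms
are taken with respect to $q$. Constants may depend on $\varrho$, but
not on $h$ or $q_*$.

\begin{lem}\label{symbol}
There is a dyadic $h_0\leq1/2$ with the following property. If $h\leq
h_0$ and $\ve\geq h$, then there is a convolution operator $\mu(D)$
with kernel in $\Cc(\R^n)$ such that
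\begin{gather*}
 \|1_{\{8\leq h|\omega|\leq16\}}\hat w\|_{L^2}\lesssim\|\mu(D)w\|
 \lesssim\|\vartheta_h\hat w\|_{L^2},\\
 \|[\mu(D),c]w\|\lesssim h\|\vartheta_h\hat w\|_{L^2}
\end{gather*}
for all $w\in H^{-1}_q$ supported in $\sB_\varrho$, uniformly for $c$
in bounded subsets of $\Cb$.
\end{lem}

\begin{proof}
\textit{Step 1. A weight for $H$.} With $m$ large and fixed, set
\[
 \Theta(\omega)=\sup\bigl\{\|\rho\,\ee^{\ii\omega\cdot q}\|\bigm|
 \rho\in\Cc(\sB_1),\ \|\rho\|_{\cC^m(\R^n_q)}\leq1\bigr\}.
\]
By Lemma~\ref{basic}, $0<\Theta<\infty$. Clearly
\begin{equation}\label{temp}
 \Theta(\omega+\omega')\lesssim\jb{\omega'}^m\Theta(\omega).
\end{equation}
A partition of unity and translations give $\|\rho\,\ee^{\ii\omega\cdot
q}\|\lesssim\Theta(\omega)\|\rho\|_{\cC^m}$ for
$\rho\in\Cc(\sB_{\varrho+1})$. For $u\in\Cc(\sB_\varrho)$, we apply this
to $\rho=\ee^{-\ii\omega\cdot q}\Box_\omega u$. Its $\cC^m$ norm is
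bounded by a multiple of $\bigl((\jb\cdot^m\hat\beta)*|\hat
u|\bigr)(\omega)$. By \eqref{temp} and Young's inequality,
\begin{equation}\label{upper}
 \|u\|\lesssim\|\Theta\hat u\|_{L^2}.
\end{equation}

Let $\sA=\{4\leq h|\omega|\leq30\}$. We claim that, for small $h$,
\begin{equation}\label{lower}
 \sup_{\sA}\Theta|\hat u|+\|1_{\sA}\Theta\hat u\|_{L^2}\lesssim\|u\|,
 \quad u\in\Cc(\sB_\varrho).
\end{equation}
Choose $\chi'$ as in Lemma~\ref{freeze}(iii) and equal to $1$ near
$\{4\leq|\omega|\leq30\}$. Its symbol $\sigma'_h$ tends to $1$ uniformly
on $\sA$ as $h\to0$. For $\rho\in\Cc(\sB_1)$, the operator
$\rho\chi'_h$ has norm $O(\|\rho\|_{\cC^m})$ on $H$. If $x_*\leq1/2$,
this is Lemma~\ref{layer}, because then $\rho=G(x/\ve,y)$ with
$\|G\|_{\cS}\lesssim\|\rho\|_{\cC^m}$. Otherwise it is
Lemma~\ref{basic}(i).

Define $\Box'_\omega$ like $\Box_\omega$, but with a cut-off function
equal to $1$ for $|a|\leq\varrho+2$. Then $\Box'_\omega u=\hat
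u(\omega)\ee^{\ii\omega\cdot q}$ on $\sB_2$, so that
\[
 \rho\,\chi_h'\Box_\omega'u
 =\sigma_h'(\omega)\hat u(\omega)\,\rho\,\ee^{\ii\omega\cdot q}.
\]
Taking the supremum over $\rho$ gives $\Theta|\hat
u|\lesssim\|\Box'_\omega u\|$ on $\sA$. The right-hand side is
$O(\|u\|)$ in both $L^\infty$ and $L^2$, which proves \eqref{lower}.

\textit{Step 2. Slow variation.} Put $|\omega|_\ve=|\tau|/\ve+|\eta|$.
We show that, for some $c_0\in(0,1]$ and all small $h$,
\begin{equation}\label{slow}
 \Theta(\omega')\sim\Theta(\omega)\quad\text{if }\omega,\omega'\in\sA
 \text{ and }h|\omega-\omega'|_\ve\leq c_0 .
\end{equation}
The set $|q-q_*|_\infty\leq2$ is a box in the coordinates $\varpi$. On
it, $b=\ee^{\ii(\omega'-\omega)\cdot q}$ has Lipschitz constant
$O(c_0/h)$ with respect to $\varpi$. Extend $b$ to $\R^n$ by means of
the nearest point projection onto the box. Then $|b|=1$ and
$g_h^2*b=b+O(c_0)$.

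Let $u=\rho\,\ee^{\ii\omega\cdot q}$, where $\rho\in\Cc(\sB_1)$ is a
translate of a fixed function of integral one. Put
$u'=(g_h^2*b)\chi_h'u\in\Cc(\sB_2)$. By Lemma~\ref{freeze}(i) and
(iii), $\|u'\|\lesssim\|u\|\lesssim\Theta(\omega)$. As $h\to0$, we have
$\sup|\chi_h'u-u|\to0$ uniformly in $\omega\in\sA$ and $q_*$. Hence
$|\widehat{u'}(\omega')|\geq1/2$ if $c_0$ and $h$ are small. Now
\eqref{lower} gives $\Theta(\omega')\lesssim\Theta(\omega)$, and
\eqref{slow} follows by symmetry.

\textit{Step 3. The symbol.} Take $0\leq\phi\in\Cc(\{|\tau|+|\eta|<c_0\})$
with integral one. Set
\[
 \mu_0=\bigl(\Theta^{-1}1_{\{6\leq h|\omega|\leq20\}}\bigr)*
 \bigl(\ve^{-1}h^n\phi(h\tau/\ve,h\eta)\bigr),\qquad\mu=\mu_0*\hat\beta .
\]
The kernel of $\mu(D)$ is smooth and supported in the unit ball. By
\eqref{slow}, $\Theta\mu_0\sim1$ for $7\leq h|\omega|\leq19$, and
\[
 \Theta\bigl(\mu_0+h^{-1}\ve|\p_\tau\mu_0|+h^{-1}|\p_\eta\mu_0|\bigr)
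 \lesssim1_{\sA}\lesssim\vartheta_h .
\]
By \eqref{temp} and \eqref{theta}, the bound by $\vartheta_h$ also holds
for $\mu$. Since $\hat\beta\geq0$ has positive integral over the unit
ball, $\Theta\mu\gtrsim1$ for $8\leq h|\omega|\leq16$. The first two
estimates of the lemma now follow from \eqref{upper} and \eqref{lower}.
We also obtain
\begin{equation}\label{diff}
 \Theta(\omega)|\mu(\omega)-\mu(\omega-\omega')|\lesssim
 h|\omega'|_\ve\jb{\omega'}^{m+2}\vartheta_h(\omega-\omega').
\end{equation}

The commutator involves only the values of $c$ on $\sB_{\varrho+1}$.
Since $\p_rc=\psi\,\p_xc$, the difference $c(q)-c(r_*,y)$ is $O(\ve)$
near that ball, together with all its $q$-derivatives. So we may replace
$c$ with $c'(y-y_*)+\ve c''(q-q_*)$, where $c'$ and $c''$ lie in bounded
subsets of $\Cc(\R^d)$ and $\Cc(\R^n)$. The Fourier transform of the
first summand is a measure on $\tau=0$. Therefore
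$\int|\omega'|_\ve\jb{\omega'}^{m+2}|\hat c|(\dd\omega')\lesssim1$. The
commutator estimate follows from \eqref{upper}, \eqref{diff}, and
Young's inequality.
\end{proof}

\begin{prop}\label{nec}
If \textup{Eq.~\eqref{cp}} is well-posed in $H$, then it is well-posed
in $L^2_q$.
\end{prop}

\begin{proof}
Let $u\in\cC([0,T];L^2_q)$ and $\cL u=f\in L^1((0,T);L^2_q)$. With
$\rho$ as in the proof of Proposition~\ref{proj}, put
$u_\nu=\rho(q-\nu)u$ and $f_\nu=\cL u_\nu$ for $\nu\in\Z^n$. At almost
every time,
\[
 \sum_\nu\|u_\nu\|_{L^2_q}^2=\|u\|_{L^2_q}^2,\qquad
 \sum_\nu\|f_\nu\|_{L^2_q}^2\lesssim\|f\|_{L^2_q}^2+\|u\|_{L^2_q}^2 .
\]
Fix $\nu$ and $h\leq h_0$. Let $a=(\max(\log h-\nu_0,0),0)$ and
$q_*=\nu+a$. Then $\ve\geq h$, and Lemma~\ref{symbol} applies to
$w=T_{-a}u_\nu$. We have
\[
 \cL w=T_{-a}\bigl(f_\nu+(T_a\cA T_{-a}-\cA)u_\nu\bigr).
\]
Suppose that $a\neq0$ and $q$ is near $\operatorname{supp}u_\nu$. Then
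$q$ and $q+a$ have the same $y$-coordinate, and both satisfy $x\lesssim
h$. The coefficients of $T_a\cA T_{-a}-\cA$ are thus $O(h)$ there,
together with all their $q$-derivatives. Lemma~\ref{symbol} and
\eqref{theta} give
\[
 \|\cL\mu(D)w\|\lesssim\|\vartheta_h\hat f_\nu\|_{L^2}
 +\|(1+h\jb\omega)\vartheta_h\hat u_\nu\|_{L^2}.
\]
Now apply \eqref{energy} to $\mu(D)w\in\cC([0,T];H)$. This yields
\begin{multline*}
 \|1_{\{8\leq h|\omega|\leq16\}}\hat u_\nu(t)\|_{L^2}
 \lesssim\|\vartheta_h\hat u_\nu(0)\|_{L^2}\\
 +\int_0^t\bigl(\|\vartheta_h\hat f_\nu\|_{L^2}
 +\|(1+h\jb\omega)\vartheta_h\hat u_\nu\|_{L^2}\bigr)\,\dd t'.
\end{multline*}
The frequencies $|\omega|\leq8/h_0$ are controlled by integrating the
equation:
\[
 \|u_\nu(t)\|_{H^{-1}_q}\lesssim\|u_\nu(0)\|_{L^2_q}
 +\int_0^t\bigl(\|f_\nu\|_{L^2_q}+\|u_\nu\|_{L^2_q}\bigr)\,\dd t'.
\]
Take $\ell^2$ norms in $(h,\nu)$, and use Minkowski's inequality,
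\eqref{theta}, and Gronwall's lemma. This proves \eqref{energy} in
$L^2_q$, and with it uniqueness.

For data $u_0\in\Cc(\Omega)$ and $f\in\Cc((0,T)\times\Omega)$, there is
a solution in $\cC([0,T];H)\subset\cC([0,T];X_m)$. By Lemma~\ref{reg},
it belongs to $\cC([0,T];L^2_q)$. Existence for general data follows by
density.
\end{proof}

Propositions~\ref{suff} and~\ref{nec} prove Theorem~\ref{main}(a).

\subsection{Well-posedness in Sobolev spaces with asymptotics}

Set
\[
 \Gamma(p)=\varphi(x\Lambda)(x\Lambda)^{-p},\qquad
 \fb_j(t,z)=\Lambda^{z-j}\fa_j(t,z)\Lambda^{-z}.
\]
The pseudodifferential operators $\fb_0(t,z)-\fa_0(t,0)$ and
$\fb_j(t,z)$, $j\geq1$, have order at most $0$. As bounded operators on
$Y$, they are continuous in $t$, entire in $z$, and of polynomial growth
in vertical strips.

\begin{lem}\label{mellin}
The operator $\Gamma(p)$ maps $Y$ boundedly into
$\cK^{s+\delta-\gamma,\gamma}$ if $\Re p<1/2-\gamma$. For $\Re
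p<1/2-\delta$,
\[
 \cA(t)\Gamma(p)=\sum_{j<J}\Gamma(p-j)\fb_j(t,p)+\mathcal N(t,p),
\]
where $\mathcal N(t,p)\colon Y\to F$ is bounded. Both $\Gamma$ and
$\mathcal N$ are norm continuous in their parameters.
\end{lem}

\begin{proof}
Let $v$ be supported in $x\leq1/2$. Suppose that $\Lambda^z\tilde v(z)$
extends holomorphically to a neighborhood of $\Re z\geq1/2-\gamma$, with
values in $Y$ and rapid decay in vertical strips. Shifting the line of
integration in the inverse Mellin transform and using Plancherel's
theorem, we see that $v\in\cK^{s+\delta-\gamma,\gamma}$, with the
corresponding bound. The function $\tilde\varphi(z)-1/z$ is entire, and
$\tilde\varphi$ decays rapidly as $|\Im z|\to\infty$ in vertical
strips. For $v=\Gamma(p)w$, we have $\Lambda^z\tilde
v(z)=\tilde\varphi(z-p)w$. This proves the first claim.

For $x\leq1/2$, Taylor's formula gives
$\cA=\sum_{j<J}x^j\fa_j(t,-x\p_x)+x^J\cA'$, with $\cA'$ of the same form
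as $\cA$. For
\[
 v=x^j\fa_j(t,-x\p_x)\Gamma(p)w-\Gamma(p-j)\fb_j(t,p)w,
\]
we compute
\[
 \Lambda^z\tilde v(z)=\tilde\varphi(z+j-p)
 \bigl(\fb_j(t,z+j)-\fb_j(t,p)\bigr)w .
\]
The pole at $z=p-j$ cancels. For $j=0$, the first-order parts cancel as
well. So the right-hand side is entire with values in $Y$ and decays
rapidly, whence $v\in F$.

Finally, use the first claim with $\gamma=\delta-J$ and with
$\gamma=\delta+\theta-J$. It shows that
\[
 x^J\cA'\Gamma(p)w\in
 \cK^{s+J-1,\delta}\cap\cK^{s-\theta+J-1,\delta+\theta}\subset F .
\]
Continuity in $(t,p)$ is clear from these formulas.
\end{proof}

As there is no symmetrizer to restrict to the boundary, the problem in
the boundary needs an argument of its own.

\begin{lem}\label{bdry}
If \textup{Eq.~\eqref{cp}} is well-posed in $L^2(\Omega)$, then the
Cauchy problems for $\p_t+\fa_0(t,p)$ and $\p_t+\fb_0(t,p)$ are
well-posed in $H^{s'}(\R^d)$ for all $s'\in\R$ and $p\in\C$.
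\end{lem}

\begin{proof}
By Lemma~\ref{pert} and conjugation with powers of $\Lambda$, we may
take $p=0$ and $s'=1/2$. Lift the data to $H^1(\Omega)$ by a bounded
right inverse of the trace map, and solve Eq.~\eqref{cp} there by
Theorem~\ref{main}. Integrate the equation in $x$ against
$\ve^{-1}\rho(x/\ve)$, where $\rho\in\Cc(\R_+)$ has integral one. The
term $A_0x\p_xu$ contributes $O(\ve^{1/2})$. Letting $\ve\to0$, we see
that $u|_{x=0}$ solves the problem in the boundary. It inherits the
energy inequality.

For uniqueness, let $w\in\cC([0,T];H^{1/2}(\R^d))$ be a solution with
zero data. Use Lemma~\ref{mellin} with $s=1$, $\delta=0$, and
$\theta=3/4$, so that $J=1$. Then $\Gamma(0)w\in\cC([0,T];\cK^{1,0})$
and $\cL\Gamma(0)w=\mathcal N(t,0)w\in\cC([0,T];F)$. Existence in $F$
and uniqueness in $\cK^{1,0}$ imply that $\Gamma(0)w(t)\in
F\subset\psi^{3/4}L^2(\Omega)$. But $\Gamma(0)w(t)\to w(t)$ in
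$L^2(\R^d)$ as $x\to0$. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
By \cite[Theorem~1.2]{RW} with $N=1$, every scalar problem with real
$A_k$, $f=0$, and $u_0\in H^{s,\delta}_{P,\theta}$ has a solution in
$\cC([0,T];H^{s,\delta}_{P,\theta})$. By Theorem~\ref{main}(b), this
Hilbert space is invariant. So Theorem~\ref{main}(a) applies to it.

According to \cite[Propositions~3.25 and~3.26]{RW}, $\cA$ maps
$H^{s,\delta}_{P,\theta}$ into $H^{s-1,\delta}_{P,\theta}$, and
$\gamma_{pk}(\cA u)$ is the sum in \eqref{traces}. Neither fact
involves a symmetrizer. The regularity in time follows by induction on
$r$ from $\p_t^ru=\p_t^{r-1}(f-\cA u)$ and $W^{1,1}\subset\cC$. Applying
$\gamma_{pk}$ to the equation gives \eqref{traces}. By
Lemma~\ref{bdry}, this system determines the traces successively.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thmcont}}]
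Uniqueness holds because $H^{s,\delta}_{K,\theta}\subset\cK^{s,\delta}$.
In terms of $w_j=\Lambda^{p-j}v_j$, the integrand in \eqref{cont} is
$\Gamma(p-j)w_j$, and \eqref{dens} becomes
\[
 \p_tw_j+\fb_0(t,p-j)w_j=\Lambda^{p-j}f_j-\sum_{i<j}\fb_{j-i}(t,p-i)w_i .
\]
The operators on the right are bounded on $Y$. By Lemmas~\ref{bdry}
and~\ref{pert}, there are unique solutions $w_j\in\cC([0,T];Y)$ with the
prescribed initial values, and they are holomorphic in $p\notin K$.

By Lemma~\ref{mellin}, $\Gamma(p-j)$ maps $Y$ into $F$ if $j\geq J$ and
$p$ is on the contour. The same lemma therefore gives
\[
 \cL\sum_{j<J}\Gamma(p-j)w_j
 =\sum_{j<J}\Gamma(p-j)\Lambda^{p-j}f_j+\mathfrak r(t,p),
\]
where $\mathfrak r$ is continuous with values in $F$. Let $u_0'$ and
$f'$ be the components of the data in $F$. Since $F$ is invariant, the
problem
\[
 \cL u'=f'-\frac1{2\pi\ii}\oint\mathfrak r\,\dd p,\qquad
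 u'\bigr|_{t=0}=u_0'
\]
has a solution $u'\in\cC([0,T];F)$. Then \eqref{cont} defines the
required solution.
\end{proof}

\subsection{Loss of variable discrete asymptotics}

\begin{proof}[Proof of Proposition~\textup{\ref{variable}}]
Take $\rho\in\Cc((0,4)^d)$ with $\rho=1$ on $[1,3]^d$, and
$p=p(y_1)=1/2-\delta-\theta y_1/5$. For $y\in[2,3]^d$ and $0<t\leq1$,
\[
 u_2(t,x,y)=\varphi(x)\int_{y_1-t}^{y_1}x^{-p(\lambda)}\,\dd\lambda
 =\frac{5\varphi(x)}{\theta\log x}
 \bigl(x^{-p(y_1)}-x^{-p(y_1-t)}\bigr).
\]
Up to an entire function, its Mellin transform equals
\[
 \int_{y_1-t}^{y_1}\frac{\dd\lambda}{z-p(\lambda)}
 =\frac5\theta\,\log\frac{z-p(y_1)}{z-p(y_1-t)} .
\]
The two branch points are distinct and lie in the weight strip.
\end{proof}

\appendix

\section{Some basic material}

We record two standard facts about Eq.~\eqref{cp}. The first also holds
for Cauchy problems on $\R^d$.

\subsection{Bounded perturbations}

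\begin{lem}\label{pert}
Let \textup{Eq.~\eqref{cp}} be well-posed in a Hilbert space of
distributions $X$. Let $E$ be a separable Hilbert space and $\mathcal
E(t)$ a norm continuous family of bounded operators on the Hilbert
tensor product $X\otimes E$. Then the Cauchy problem for $\cL+\mathcal
E(t)$ is well-posed in $X\otimes E$. If $\mathcal E$ and the data depend
holomorphically on a parameter, then so does the solution.
\end{lem}

\begin{proof}
For $\mathcal E=0$, solve componentwise in an orthonormal basis of $E$.
Minkowski's inequality gives \eqref{energy} and the uniform convergence
of the resulting series. In general, iterate the equation $\cL
u=f-\mathcal Eu$. By \eqref{energy}, the $j$th correction is
$O((Ct)^j/j!)$, locally uniformly in the parameter. Uniqueness and the
energy inequality follow from Gronwall's lemma.
\end{proof}

\subsection{Regularization}

\begin{lem}\label{reg}
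Suppose that \eqref{energy} holds in $L^2_q$ for every
$u\in\cC([0,T];L^2_q)$ with $\cL u\in L^1((0,T);L^2_q)$. If
$u\in\cC([0,T];X_m)$, $u(0)\in H^1_q$, and $\cL u\in L^1((0,T);H^1_q)$,
then $u\in\cC([0,T];L^2_q)$.
\end{lem}

\begin{proof}
For $0<\ve,\ve'\leq1$, the operator
\[
 M=\jb D\jb{\ve D}^{-m-1}\bigl(1+\ve'\ee^{m\jb q}\bigr)^{-1}
\]
is an isomorphism from $X_m$ onto $L^2_q$. It is uniformly bounded from
$H^1_q$ to $L^2_q$. The coefficients of $\cA$ belong to $\Cb(\R^n_q)$.
So, by the usual symbolic calculus, $M\cA M^{-1}-\cA$ is uniformly
bounded on $L^2_q$. The energy inequality and Gronwall's lemma bound
$Mu$ in $\cC([0,T];L^2_q)$ independently of $\ve,\ve'$. Letting first
$\ve\to0$ and then $\ve'\to0$, we get $u\in L^\infty((0,T);H^1_q)$. The
equation then gives $\p_tu\in L^1((0,T);L^2_q)$.
\end{proof}

\end{document}
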